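\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hw}{\mathcal H_w}
\newcommand{\Sob}{\mathbb H}
\newcommand{\ee}{\varepsilon}
\newcommand{\SL}{\sum_{\lambda\in\Lambda}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Stochastic optimal transport in the Fourier domain:\\ unconditional convergence, sharp rates and efficiency}
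\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bercu, Bigot and Thurin estimate entropic Monge-Kantorovich quantiles by a weighted stochastic gradient descent on the Fourier coefficients of a dual potential. They prove its almost sure convergence in $L^2$ under two assumptions on the unknown solution. We study the algorithm without these assumptions. The quantile estimator is strongly consistent for every target distribution, with no moment condition. The potentials converge almost surely in $L^1$ as soon as the target has a mean. This cannot be improved in the scale of $L^p$ spaces: there are smooth bounded targets for which, with generic weights, the iterates are almost surely unbounded in every $L^p$, $p>1$. For bounded targets and polynomial weights, we obtain a sharp almost sure rate. For bounded targets we also treat the unweighted algorithm. After averaging, it satisfies a central limit theorem at rate $\sqrt n$ in every $C^k$ norm, and it is asymptotically equivalent to the exact solution of the empirical transport problem.
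\end{abstract}

\section{Introduction}

Let $\nu$ be a probability measure on $\R^d$ and let $\mu$ be the uniform distribution on $\XX=[0,1]^d$. The Monge-Kantorovich (MK) quantile function of $\nu$ is the gradient of a convex function that pushes $\mu$ forward to $\nu$ \cite{CGHH,Hallin}. Entropic optimal transport (EOT) \cite{Cuturi} replaces it by a smooth map $Q_\ee(x)=x-\nabla u_\ee(x)$, see \cite{PN}. When $\nu$ has a second moment, the potential $u_\ee$ minimizes
\begin{equation}\label{eq:semidual}
u\longmapsto \ee\int_{\R^d}\log\Big(\int_\XX \exp\Big(\frac{u(x)-c(x,y)}{\ee}\Big)d\mu(x)\Big)d\nu(y),
\qquad c(x,y)=\frac12\|x-y\|^2,
\end{equation}
over the functions $u\in L^1(\mu)$ of mean zero.

Bercu, Bigot and Thurin \cite{BBT} solve this problem from a stream $Y_1,Y_2,\dots$ of independent observations of $\nu$. They run a stochastic gradient descent on the Fourier coefficients of $u$, in which the frequency $\lambda$ is damped by a summable weight $w_\lambda>0$. Their main result \cite[Theorem 3.1]{BBT} states that the iterates $u_n$ converge almost surely to $u_\ee$ in $L^2(\mu)$ under two conditions \cite[Assumptions 3.1 and 3.2]{BBT}:
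\begin{itemize}
\item[(A1)] the Fourier coefficients of $u_\ee$ satisfy $\sum_\lambda w_\lambda^{-1}|\theta_\lambda(u_\ee)|^2<\infty$;
\item[(A2)] the Hessian of \eqref{eq:semidual} at $u_\ee$ is coercive for the norm of $L^2(\mu)$.
\end{itemize}
They leave two questions open, the rate of convergence and the removal of the moment assumption.

Condition (A1) is a severe restriction. It makes $u_\ee$ periodic, and we shall see that it fails for all weights unless $\nu$ has the same mean as $\mu$. The natural question is therefore whether the theorem of \cite{BBT} holds with no assumption. We show that it does in $L^1(\mu)$, and that it is false in $L^p(\mu)$ for every $p>1$. We also answer the two open questions. The quantile estimator of \cite{BBT} is consistent for every $\nu$. For bounded targets and polynomial weights we find a sharp rate, which is slow, and we prove that removing the weights and averaging the iterates gives the parametric rate with the efficient covariance.

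\subsection{Relation to previous works}

\subsubsection{Stochastic algorithms for EOT}

The closest work is \cite{BBT}, whose theorem is carried over to the sphere in \cite{BBT2}. The algorithm is a stochastic gradient descent in a reproducing kernel Hilbert space, as in \cite{GCPB}, and (A1) says that the solution lies in this space. Without (A1) the problem is misspecified, a situation that is well understood for least squares \cite{DB}. A deterministic kernel ascent for EOT is studied in \cite{SJ}, with a rate for the marginal constraint in maximum mean discrepancy.

In the semi-discrete setting of \cite{BB} the parameter is finite dimensional, and asymptotic normality is known. For two continuous measures, the online Sinkhorn algorithm \cite{MP} with batches of size $t^{2a}$ at step $t$ has error $O(n^{-a/(2a+1)})$ after $n$ observations \cite{WPS}, which is short of $n^{-1/2}$. That method samples both marginals, whereas here $\mu$ is known. To our knowledge, Theorem \ref{thm:clt} is the first functional central limit theorem for a one-pass estimator of a continuous entropic potential.

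We borrow several ideas. The convergence of the gradient norm for a convex function that is unbounded below was studied for deterministic descent in \cite{HS}. Our bound on the last iterate uses the moving comparison point of Zamani and Glineur \cite{ZG}, as adapted to noisy gradients by Liu and Zhou \cite{LZ}. The averaging argument is that of Polyak and Juditsky \cite{PJ}. The lack of a minimizer behind our counterexample resembles the appearance of singular parts in maximum entropy estimation \cite{BL}.

\subsubsection{Estimation of entropic quantiles}

For compactly supported measures, the exact solution of the empirical EOT problem satisfies a central limit theorem in $C^k$ \cite{GKRS,GLN}, and the associated map is asymptotically efficient \cite{GKRS}. This estimator needs the whole sample in memory, and it serves as our benchmark. Without moments, the entropic coupling was defined and shown to be unique and stable in \cite{GNB}. Proposition \ref{prop:exist} is a version of that result, for which we give a direct proof.

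\subsection{Organization of the paper}

Section \ref{sec:algo} recalls the algorithm and defines its target for an arbitrary $\nu$. The theorems are stated in Section \ref{sec:main}, and the properties of the objective function on which they rest in Section \ref{sec:obj}. Section \ref{sec:ccl} lists what remains open. The proofs are in the Appendix.

\section{The stochastic algorithm in the space of Fourier coefficients}\label{sec:algo}

\subsection{The recursion}

The parameter $\ee>0$ is fixed. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $|\cdot|_1$, $|\cdot|_\infty$ for the usual norms on $\R^d$. Let $\Lambda=\ZZ^d\setminus\{0\}$, $\phi_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$ and $\theta_\lambda(f)=\int\overline{\phi_\lambda}f\,d\mu$. Set
\[
K(x,y)=e^{-c(x,y)/\ee},\qquad \LL(u)=\ee\log\int_\XX e^{u/\ee}d\mu .
\]
For a measurable $u:\XX\to\R$ with $\LL(u)<\infty$, define the probability densities
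\begin{equation}\label{eq:F}
F_{u,y}(x)=\frac{e^{u(x)/\ee}K(x,y)}{\int_\XX e^{u/\ee}K(\cdot,y)\,d\mu},
\qquad \rho_u(x)=\int_{\R^d}F_{u,y}(x)\,d\nu(y).
\end{equation}
The measure $d\pi_u=F_{u,y}(x)\,d\mu(x)d\nu(y)$ has marginals $\rho_u\mu$ and $\nu$.

Let $\WW$ be the set of nonnegative summable sequences $(w_\lambda)_{\lambda\in\Lambda}$ with $w_{-\lambda}=w_\lambda$. It is complete for the $\ell_1$ distance. We call $w\in\WW$ \emph{admissible} if all its terms are positive, as in \cite{BBT}. For $w\in\WW$, let $\Hw$ be the Hilbert space of real functions $u\in L^2(\mu)$ with spectrum in $\{\lambda\in\Lambda:w_\lambda>0\}$ such that
\[
\|u\|_w^2=\sum_{w_\lambda>0}w_\lambda^{-1}|\theta_\lambda(u)|^2<\infty .
\]
Condition (A1) reads $u_\ee\in\Hw$. With $G^2=\SL w_\lambda$, the Cauchy-Schwarz inequality gives $\|u\|_\infty\le\SL|\theta_\lambda(u)|\le G\|u\|_w$.

Let $Y,Y_1,Y_2,\dots$ be independent with law $\nu$. Fix $\gamma>0$ and $1/2<\alpha\le1$, and set
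\[
\gamma_n=\gamma(n+1)^{-\alpha},\qquad t_n=\sum_{k<n}\gamma_k .
\]
In terms of functions, the algorithm of \cite{BBT} is
\begin{equation}\label{eq:algo}
u_{n+1}=u_n-\gamma_n\SL w_\lambda\,\theta_\lambda(F_{u_n,Y_{n+1}})\,\phi_\lambda,\qquad u_0\in\Hw .
\end{equation}
We take $u_0$ deterministic. A random $u_0$ independent of the data is handled by conditioning. The multivariate experiments of \cite{BBT} use $w\equiv1$ on a grid. This sequence is not summable on $\Lambda$, and it gives the \emph{unweighted} recursion
\begin{equation}\label{eq:algo1}
u_{n+1}=u_n-\gamma_n\big(F_{u_n,Y_{n+1}}-1\big).
\end{equation}

\subsection{The entropic quantile function and its estimator}

Without moments, \eqref{eq:semidual} need not be finite. Its first order condition still makes sense.

\begin{definition}
An \emph{entropic potential} of $\nu$ is a measurable function $u_\ee$ such that $\LL(u_\ee)<\infty$ and $\rho_{u_\ee}=1$ almost everywhere. We write $p_y=F_{u_\ee,y}$ and $\pi_\ee=\pi_{u_\ee}$. The \emph{entropic quantile function} is $Q_\ee(x)=\int y\,p_y(x)\,d\nu(y)$.
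\end{definition}

By Proposition \ref{prop:exist} below, $u_\ee$ always exists, is unique up to a constant, and has a smooth version on $(0,1)^d$. We use this version, and we give it mean zero whenever it is integrable. By Proposition \ref{prop:mom}, it is the minimizer of \eqref{eq:semidual} when $\nu$ has a second moment.

Write $\sigma_u=e^{(u-\LL(u))/\ee}\mu$, and $Z_\sigma(y)=\int K(x,y)\,d\sigma(x)$ for any probability measure $\sigma$ on $\XX$. The barycentric estimator of \cite{BBT} is
\begin{equation}\label{eq:Qhat}
\widehat Q^n_\ee(x)=\frac{\sum_{j=1}^nY_j\,K(x,Y_j)/Z_{\sigma_n}(Y_j)}{\sum_{j=1}^nK(x,Y_j)/Z_{\sigma_n}(Y_j)},
\qquad \sigma_n=\sigma_{u_n}.
\end{equation}

\section{Main results}\label{sec:main}

When $\EE\|Y\|<\infty$, we use the notation
\[
J=(\tfrac12,\dots,\tfrac12)-\EE[Y],\qquad \Delta(u)=\ee\,\mathrm{KL}(\pi_\ee\,|\,\pi_u),
\]
where $\mathrm{KL}$ is the relative entropy. The quantity $\Delta(u)$ is also the excess value of the objective at $u$, see \eqref{eq:KL}. We first record how restrictive (A1) is.

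\begin{prop}\label{prop:A1}
If $\EE\|Y\|<\infty$, then $\int\nabla u_\ee\,d\mu=J$. If moreover $J\ne0$, then {\rm(A1)} fails for every admissible $w$.
\end{prop}

Our first theorem gives convergence with or without (A1).

\begin{thm}\label{thm:as}
Let $\nu$ be any probability measure on $\R^d$, let $w$ be admissible, and let $(u_n)$ be given by \eqref{eq:algo}.
\begin{enumerate}
\item[\rm(i)] Almost surely, $\widehat Q^n_\ee\to Q_\ee$ uniformly on compact subsets of $(0,1)^d$. The convergence is uniform on $\XX$ if $\nu$ has compact support.
\item[\rm(ii)] If $\EE\|Y\|<\infty$, then
\[
\lim_{n\to\infty}\Delta(u_n)=0\qquad\text{and}\qquad\lim_{n\to\infty}\|u_n-u_\ee\|_1=0\qquad\text{a.s.}
\]
\item[\rm(iii)] If {\rm(A1)} holds, then $\SL|\theta_\lambda(u_n)-\theta_\lambda(u_\ee)|\to0$ almost surely. In particular $u_n\to u_\ee$ uniformly.
\end{enumerate}
\end{thm}

Part (iii) contains \cite[Theorem 3.1]{BBT}. It drops (A2) and the moment condition, and replaces the $\ell_2$ norm by the $\ell_1$ norm. One would like to have $L^2(\mu)$ in part (ii) as well. This is impossible, in every dimension.

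\begin{thm}\label{thm:div}
There is a universal constant $C_0$ with the following property. Suppose that $\nu$ has compact support and that $|J|_\infty>C_0\ee$. Take $u_0=0$. Then there is a dense $G_\delta$ subset of $\WW$, made of admissible sequences, for each of which the iterates \eqref{eq:algo} satisfy
\[
\limsup_{n\to\infty}\|u_n-u_\ee\|_p=+\infty\quad\text{for all }p>1\qquad\text{a.s.}
\]
\end{thm}

The theorem applies, for instance, to the uniform distribution on any translate of $\XX$ other than $\XX$, once $\ee$ is small. Polynomial weights behave better than generic ones, and for them we can identify the rate.

\begin{thm}\label{thm:rate}
Suppose that $\nu$ has compact support and that $w_\lambda\|\lambda\|^{2s}$ is bounded above and away from zero, for some $s>d/2$. Then the iterates \eqref{eq:algo} satisfy
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\,t_n^{1/(2s)}\Delta(u_n)<\infty\qquad\text{a.s.}
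\end{equation}
If $J\neq0$, this rate is exact:
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\,t_n^{1/(2s)}\Delta(u_n)>0\qquad\text{a.s.}
\end{equation}
Moreover, if $d\le2$, then $\|u_n-u_\ee\|_2\to0$ almost surely, for any value of $J$.
\end{thm}

For $\alpha<1$ the rate is $n^{-(1-\alpha)/(2s)}$, which is slower than $n^{-1/(2d)}$. Our last theorem shows that this loss is caused by the weights. For compactly supported $\nu$, define
\[
T(x,x')=\int p_y(x)p_y(x')\,d\nu(y),\qquad \cA=\frac1\ee(I-T),
\]
where $T$ also denotes the integral operator on $L^2(\mu)$ with this kernel. The operator $\cA$ is invertible on functions of mean zero. Let $u_n^{\rm emp}$ be the entropic potential of the empirical measure $n^{-1}\sum_{j=1}^n\delta_{Y_j}$.

\begin{thm}\label{thm:clt}
Suppose that $\nu$ has compact support. Let $(u_n)$ be given by \eqref{eq:algo1}, with any $\gamma>0$ and any $u_0\in C^\infty(\XX)$ of mean zero, and let $\overline u_n=n^{-1}\sum_{j<n}u_j$. Let $k\ge0$.
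\begin{enumerate}
\item[\rm(i)] Almost surely, $u_n\to u_\ee$ in $C^k(\XX)$.
\item[\rm(ii)] If $\alpha<1$, then $\sqrt n\,(\overline u_n-u_\ee)$ converges in law in $C^k(\XX)$ to $\cA^{-1}\mathbb G$, where $\mathbb G$ is the centered Gaussian field with covariance $T(x,x')-1$.
\item[\rm(iii)] If $\alpha<1$, then $\sqrt n\,\|\overline u_n-u_n^{\rm emp}\|_{C^k(\XX)}\to0$ in probability.
\end{enumerate}
\end{thm}

Thus the recursive quantile estimator $x-\nabla\overline u_n(x)$, which reads each observation once, is asymptotically equivalent to the efficient plug-in estimator of \cite{GKRS}.

\section{Properties of the objective function $H_\ee$}\label{sec:obj}

We subtract from the integrand of \eqref{eq:semidual} its value at $u=0$, and set
\[
h_\ee(u,y)=\ee\log\int_\XX e^{u/\ee}F_{0,y}\,d\mu,\qquad H_\ee(u)=\EE[h_\ee(u,Y)].
\]
Since $|h_\ee(u,y)|\le\|u\|_\infty$, the function $H_\ee$ is finite on $L^\infty(\mu)$ for every $\nu$. As computed in \cite{BBT} for $j\le 3$, the $j$-th derivative of $h_\ee(\cdot,y)$ at $u$ in a bounded direction $\tau$ is $\ee^{1-j}$ times the $j$-th cumulant of $\tau$ under $F_{u,y}\mu$. Hence $h_\ee(\cdot,y)$ and $H_\ee$ are convex and smooth on $L^\infty(\mu)$, their derivatives of each order $j\ge1$ are bounded uniformly in $(u,y)$, and
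\begin{equation}\label{eq:DH}
DH_\ee(u)[\tau]=\int_\XX\tau\rho_u\,d\mu .
\end{equation}
The oscillation of $c(\cdot,y)$ on $\XX$ is at most $\omega(y)=d/2+|y|_1$. Therefore
\begin{equation}\label{eq:osc}
e^{-\omega(y)/\ee}\le\frac{F_{u,y}(x)}{e^{(u(x)-\LL(u))/\ee}}\le e^{\omega(y)/\ee},
\qquad |h_\ee(u,y)-\LL(u)|\le\omega(y).
\end{equation}
Let $\UU$ be the convex set of functions $u\in L^1(\mu)$ with $\int u\,d\mu=0$ and $\LL(u)<\infty$. On $\UU$, Jensen's inequality gives $\LL(u)\ge0$, so that $h_\ee(u,y)\ge-\omega(y)$. If $\EE\|Y\|<\infty$, then $H_\ee$ is finite, convex and bounded below on $\UU$.

The first proposition shows that small gradients locate the solution, even when $H_\ee$ is unbounded below.

\begin{prop}\label{prop:exist}
Let $\nu$ be any probability measure on $\R^d$.
\begin{enumerate}
\item[\rm(a)] An entropic potential exists, and it is unique up to a constant and a null set. It has a version that is bounded above and smooth on $(0,1)^d$, with $\nabla u_\ee(x)=x-Q_\ee(x)$.
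\item[\rm(b)] If $(v_n)$ are bounded functions such that $\theta_\lambda(\rho_{v_n})\to0$ for every $\lambda\in\Lambda$, then $\sigma_{v_n}\to\sigma_{u_\ee}$ weakly.
\end{enumerate}
\end{prop}

With a first moment, the values of $H_\ee$ control the potential in $L^1(\mu)$.

\begin{prop}\label{prop:mom}
Suppose that $\EE\|Y\|<\infty$.
\begin{enumerate}
\item[\rm(a)] The potential $u_\ee$ belongs to $\UU$, and for all $u\in\UU$,
\begin{equation}\label{eq:KL}
H_\ee(u)-H_\ee(u_\ee)=\Delta(u).
\end{equation}
\item[\rm(b)] If $z_m$ are the Fej\'er means of $u\in\UU$, then $H_\ee(z_m)\to H_\ee(u)$.
\item[\rm(c)] If $v_n\in\UU$ and $\Delta(v_n)\to0$, then $\|v_n-u_\ee\|_1\to0$.
\end{enumerate}
\end{prop}

For bounded targets this control is quantitative. Let $\varphi(t)=e^t-1-t$.

\begin{prop}\label{prop:compact}
Suppose that $\nu$ is supported in a compact set $\mathcal Y$.
\begin{enumerate}
\item[\rm(a)] If $\LL(u)<\infty$, then $\widetilde u=u-\ee\log\rho_u$ belongs to $C^\infty(\XX)$. Its derivatives of order $k\ge1$ are bounded in terms of $k,d,\ee,\mathcal Y$ only. In particular this holds for $u_\ee$.
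\item[\rm(b)] For $u\in\UU$, let $I(u)=\int\varphi\big((u-u_\ee)/\ee\big)d\mu$. With $a=\inf\{p_y(x):x\in\XX,\,y\in\mathcal Y\}>0$,
\begin{equation}\label{eq:coerc}
\log\big(1+a\log(1+I(u))\big)\le\Delta(u)/\ee\le I(u).
\end{equation}
\end{enumerate}
\end{prop}

The function $\varphi$ grows only linearly at $-\infty$, so the cost of a deep and narrow well in $u$ is proportional to its mass. The next result says that minimizing sequences must concentrate in this way when certain frequencies are forbidden. For $M\ge1$, let
\[
S_M=\{(k,0,\dots,0):k\text{ odd},\ 2M<|k|<6M\},\qquad
\UU_M=\{u\in\UU:\theta_\lambda(u)=0\text{ for all }\lambda\in S_M\}.
\]

\begin{prop}\label{prop:nomin}
There is a universal constant $C_0$ such that, if $\nu$ has compact support and $|J_1|>C_0\ee$, then $H_\ee$ has no minimizer on $\UU_M$ for all $M$ large enough.
\end{prop}

\section{Conclusion and perspectives}\label{sec:ccl}

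The algorithm of \cite{BBT} estimates entropic quantiles consistently for every distribution, and $L^1$ is the only $L^p$ space in which its potentials converge for all weights and all integrable targets. For bounded targets, the unweighted and averaged version is statistically much better.

Some questions remain. For the polynomial weights of Theorem \ref{thm:rate}, we do not know whether $L^2$ convergence holds when $d\ge3$. Theorem \ref{thm:clt} is limited to compactly supported targets. As in \cite{BBT}, the theory concerns exact integration against the uniform measure on the cube, at fixed $\ee$. We have not studied the error due to the grid, the spherical uniform reference measure, or the regime $\ee\to0$.

\appendix
\section{Proofs of the main results}

Below, $C$ is a deterministic constant that may change from line to line, and $\FF_n$ is the $\sigma$-field generated by $Y_1,\dots,Y_n$. We use the Robbins-Siegmund theorem \cite{RS} in the following form. If $V_n,B_n\ge0$ are adapted and $\EE[V_{n+1}|\FF_n]\le V_n-B_n+C\gamma_n^2$, then almost surely $(V_n)$ has a finite limit and $\sum B_n<\infty$.

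\subsection{A general lemma on the iterates}

Let $w\in\WW$, possibly with zero terms. Let $\nabla H_\ee$ be the gradient in $\Hw$, and write \eqref{eq:algo} as $u_{n+1}=u_n-\gamma_ng_n$. Then $g_n$ is the gradient of $h_\ee(\cdot,Y_{n+1})$ at $u_n$. The Fourier coefficients of a density are bounded by one, so
\[
\|g_n\|_w\le G,\qquad \EE[g_n|\FF_n]=\nabla H_\ee(u_n),\qquad
\Gamma(u):=\|\nabla H_\ee(u)\|_w^2=\SL w_\lambda|\theta_\lambda(\rho_u)|^2\le G^2 .
\]
Put $\xi_n=g_n-\nabla H_\ee(u_n)$. By convexity, for every $z\in\Hw$,
\begin{equation}\label{eq:dist}
\|u_{n+1}-z\|_w^2\le\|u_n-z\|_w^2-2\gamma_n\big(H_\ee(u_n)-H_\ee(z)\big)-2\gamma_n\langle\xi_n,u_n-z\rangle_w+G^2\gamma_n^2 .
\end{equation}
The next lemma does not use the existence of $u_\ee$.

\begin{lem}\label{lem:sgd}
For every $\nu$ and every $w\in\WW$, $\Gamma(u_n)\to0$ almost surely. If $\EE\|Y\|<\infty$, then also $H_\ee(u_n)\to\inf_{\Hw}H_\ee$ almost surely.
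\end{lem}

\begin{proof}
The first three derivatives of $H_\ee$ are bounded on $\Hw$, so $\nabla H_\ee$ and $\nabla\Gamma=2\nabla^2H_\ee\nabla H_\ee$ are Lipschitz. Since $\nabla^2H_\ee\ge0$, we have $\langle\nabla\Gamma,\nabla H_\ee\rangle_w\ge0$. Taylor's formula gives
\begin{align}
\EE[\Gamma(u_{n+1})|\FF_n]&\le\Gamma(u_n)+C\gamma_n^2,\label{eq:Gam}\\
\EE[H_\ee(u_{n+1})|\FF_n]&\le H_\ee(u_n)-\gamma_n\Gamma(u_n)+C\gamma_n^2.\label{eq:desc}
\end{align}
By \eqref{eq:Gam}, the bounded sequence $\Gamma(u_n)$ converges almost surely and in mean to some $\Gamma_\infty\ge0$.

For $R>0$, we use $h_\ee(u_n,y)\ge-R$ when $\omega(y)\le R$, and $h_\ee(u_n,y)\ge-\|u_n\|_\infty$ otherwise. As $\|u_n\|_\infty\le\|u_0\|_\infty+G^2t_n$, summing \eqref{eq:desc} yields
\[
\sum_{k<n}\gamma_k\EE[\Gamma(u_k)]\le C-\EE[H_\ee(u_n)]\le C+R+G^2t_n\,\PP(\omega(Y)>R).
\]
Divide by $t_n$, then let $n\to\infty$ and $R\to\infty$. This gives $\EE[\Gamma_\infty]=0$.

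If $\EE\|Y\|<\infty$, then $H_\ee$ is bounded below on $\Hw$, and \eqref{eq:desc} shows that $H_\ee(u_n)$ converges almost surely to some $H_\infty\ge\inf_{\Hw}H_\ee$. By \eqref{eq:dist}, the sums $\sum_{k<n}\gamma_k\EE[H_\ee(u_k)-H_\ee(z)]$ are bounded above. Fatou's lemma then gives $\EE[H_\infty]\le\liminf\EE[H_\ee(u_n)]\le H_\ee(z)$ for every $z\in\Hw$, which concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}

\emph{Uniqueness.} If $u,u'$ are entropic potentials, then $d\pi_{u'}/d\pi_u=e^{f(x)+g(y)}$, with $f=(u'-u)/\ee$ and $g$ finite. The two couplings have the same marginals, so
\[
\int\big(\arctan f(x)+\arctan g(y)\big)\big(e^{f(x)+g(y)}-1\big)\,d\pi_u=0 .
\]
Both factors have the sign of $f(x)+g(y)$. Since $\pi_u$ is equivalent to $\mu\otimes\nu$, we get $f(x)+g(y)=0$ almost everywhere, and $f$ is constant.

\emph{Existence and part} (b). Sequences $(v_n)$ as in (b) exist by Lemma \ref{lem:sgd}, applied with any admissible $w$. Take one, and let $\sigma$ be a weak limit point of $(\sigma_{v_n})$ on the compact set $\XX$. Put
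\[
B(x)=\int\frac{K(x,y)}{Z_\sigma(y)}\,d\nu(y)\ \ge\ \int e^{-\omega(y)/\ee}d\nu(y)>0 .
\]
For $f\in C(\XX)$, dominated convergence gives, along the subsequence,
\[
\int f\rho_{v_n}d\mu=\int\frac{\int fK(\cdot,y)\,d\sigma_{v_n}}{Z_{\sigma_{v_n}}(y)}\,d\nu(y)\longrightarrow\int fB\,d\sigma .
\]
So the probability measure $B\sigma$ has the same Fourier coefficients as $\mu$. Its image on the torus is the Lebesgue measure, hence it does not charge $\partial\XX$, and $B\sigma=\mu$. It follows that $B<\infty$ almost everywhere and $\sigma=B^{-1}\mu$. The function $u=-\ee\log B$ is bounded above and satisfies $\sigma_u=\sigma$ and $\rho_u=1$. Thus $u$ is an entropic potential. By uniqueness, $\sigma_u$ is the only limit point of $(\sigma_{v_n})$.

\emph{Smoothness.} Let $0<\delta<1/2$ and $\XX_\delta=[\delta,1-\delta]^d$. For a vertex $v$ of $\XX$, let $O_v=\{x'\in\XX:|x'-v|_\infty<\delta/2\}$. Given $y$, choose $v_i=\one_{\{y_i\ge0\}}$. Then $\langle x'-x,y\rangle\ge\delta|y|_1/2$ for $x\in\XX_\delta$ and $x'\in O_v$. Hence, for any probability measure $\sigma'$ with full support in $\XX$,
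\begin{equation}\label{eq:decay}
\frac{K(x,y)}{Z_{\sigma'}(y)}\le\frac{1}{\min_v\sigma'(O_v)}\exp\Big(\frac{d-\delta|y|_1}{2\ee}\Big),\qquad x\in\XX_\delta,\ y\in\R^d .
\end{equation}
The measure $\sigma$ has full support. We may therefore differentiate $B$ under the integral on $(0,1)^d$, any number of times, and we obtain $\nabla u=x-Q_\ee$. \qed

\subsection{Proofs of Propositions \ref{prop:mom} and \ref{prop:A1}}

(a) Take the entropic potential $u$ with $\LL(u)=0$. By \eqref{eq:osc}, $-u(x)\le\omega(y)-\ee\log p_y(x)$. Integrate the positive parts against $\pi_\ee$ and use $-t\log t\le1$. This gives $\int u^-d\mu\le\EE[\omega(Y)]+\ee$, so $u$ is integrable. Next, for any $u\in\UU$,
\begin{equation}\label{eq:ratio}
\ee\log\frac{p_y(x)}{F_{u,y}(x)}=u_\ee(x)-u(x)+h_\ee(u,y)-h_\ee(u_\ee,y).
\end{equation}
Integration against $\pi_\ee$ gives \eqref{eq:KL}.

(b) We have $z_m\to u$ in $L^1(\mu)$. By Jensen's inequality, $e^{z_m/\ee}$ is at most the Fej\'er mean of $e^{u/\ee}$, which converges in $L^1(\mu)$. So $(e^{z_m/\ee})$ is uniformly integrable and converges to $e^{u/\ee}$ in $L^1(\mu)$. Hence $h_\ee(z_m,y)\to h_\ee(u,y)$, with the domination $|h_\ee(z_m,y)|\le\LL(u)+\omega(y)$.

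(c) It suffices to prove the claim along a subsequence of any given subsequence. By \eqref{eq:osc}, $\LL(v_n)$ is bounded, and so is $h_\ee(v_n,y)$ for each $y$. By Pinsker's inequality, we may assume that $F_{v_n,y}(x)\to p_y(x)$ for almost every $(x,y)$. Fix a suitable $y$ in \eqref{eq:ratio} and extract again. We obtain $v_n\to u_\ee+m$ almost everywhere, for some $m\in\R$.

Since $h_\ee(v_n,y)\ge-\omega(y)$, two applications of Fatou's lemma give $H_\ee(u_\ee)+m\le\lim H_\ee(v_n)$. So $m\le0$. On the other hand, the bound on $\LL(v_n)$ makes $(v_n^+)$ uniformly integrable, and therefore
\[
\int(u_\ee+m)^-d\mu\le\liminf\int v_n^-d\mu=\lim\int v_n^+d\mu=\int(u_\ee+m)^+d\mu .
\]
So $m\ge0$. Hence $m=0$ and $\|v_n\|_1=2\int v_n^+d\mu\to\|u_\ee\|_1$. Scheff\'e's lemma completes the proof of Proposition \ref{prop:mom}.

For Proposition \ref{prop:A1}, note that $Q_\ee$ is the conditional mean of the second coordinate under $\pi_\ee$. So $\nabla u_\ee=x-Q_\ee$ is integrable, with integral $J$. Under (A1), $u_\ee$ extends to a continuous periodic function. Then $\partial_iu_\ee$ has integral zero on almost every unit segment in the $i$-th direction, and $J=0$. \qed

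\subsection{Proof of Proposition \ref{prop:compact}}

(a) Up to a constant, $\widetilde u(x)=-\ee\log\int K(x,y)Z_{\sigma_u}(y)^{-1}d\nu(y)$. Thus $(\|x\|^2/2-\widetilde u(x))/\ee$ is the log-Laplace transform at $x/\ee$ of a finite measure on $\mathcal Y$. The derivatives of such a transform are cumulants of probability measures on $\mathcal Y$, which gives the bounds. We note for later use that
\begin{equation}\label{eq:Qtilde}
\widetilde Q:=x-\nabla\widetilde u=\frac1{\rho_u}\int y\,F_{u,y}\,d\nu(y),\qquad\text{so that}\qquad\int\widetilde Q\rho_u\,d\mu=\EE[Y].
\end{equation}

(b) The constant $a$ is positive by \eqref{eq:osc}, since $u_\ee$ is bounded. Let $\tau=(u-u_\ee)/\ee$ and $I=I(u)$, so that $\int e^\tau d\mu=1+I$. By \eqref{eq:KL},
\[
\frac{\Delta(u)}\ee=\int\log\Big(\int e^\tau p_y\,d\mu\Big)d\nu(y).
\]
By Jensen's inequality, this is at most $\log(1+I)\le I$. For the lower bound, let $m_y=\int\tau p_y\,d\mu$, which satisfies $\int m_y\,d\nu=0$. We have
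\[
\log\int e^\tau p_y\,d\mu=m_y+\log\Big(1+\int\varphi(\tau-m_y)p_y\,d\mu\Big).
\]
It remains to use $p_y\ge a$ and the bound $\int\varphi(\tau-m)\,d\mu=e^{-m}(1+I)-1+m\ge\log(1+I)$, valid for all real $m$. \qed

\subsection{Proof of Theorem \ref{thm:as}}

(i) All weights are positive, so Lemma \ref{lem:sgd} gives $\theta_\lambda(\rho_{u_n})\to0$ for all $\lambda\in\Lambda$, almost surely. By Proposition \ref{prop:exist}, $\sigma_n\to\sigma:=\sigma_{u_\ee}$ weakly. Hence $Z_{\sigma_n}\to Z_\sigma$ locally uniformly, and $\liminf\sigma_n(O_v)\ge\sigma(O_v)>0$ for each vertex $v$. Together with \eqref{eq:decay}, this shows that the $\R^{1+d}$-valued functions
\[
f_n(x,y)=(1,y)\,\frac{K(x,y)}{Z_{\sigma_n}(y)}
\qquad\text{converge to}\qquad
f(x,y)=(1,y)\,\frac{K(x,y)}{Z_\sigma(y)}
\]
uniformly on $\XX_\delta\times\R^d$. The limit $f$ is deterministic, bounded and uniformly continuous. By the law of large numbers in $C(\XX_\delta)$, the mean $n^{-1}\sum_{j\le n}f(\cdot,Y_j)$ converges uniformly to $\EE[f(\cdot,Y)]=(B,BQ_\ee)$, and so does $n^{-1}\sum_{j\le n}f_n(\cdot,Y_j)$. Since $B$ is bounded away from zero, the ratio \eqref{eq:Qhat} converges to $Q_\ee$ uniformly on $\XX_\delta$. If $\nu$ has compact support, \eqref{eq:decay} is not needed and the argument works on $\XX$.

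(ii) The space $\Hw\subset\UU$ contains all real trigonometric polynomials of mean zero. By Proposition \ref{prop:mom}(a) and (b), $\inf_{\Hw}H_\ee=H_\ee(u_\ee)$. Lemma \ref{lem:sgd} gives $\Delta(u_n)\to0$, and Proposition \ref{prop:mom}(c) gives the convergence in $L^1(\mu)$.

(iii) If $u_\ee\in\Hw$, it minimizes $H_\ee$ on $\Hw$ by \eqref{eq:DH}. By \eqref{eq:dist} with $z=u_\ee$ and the Robbins-Siegmund theorem, $(u_n)$ is almost surely bounded in $\Hw$. Since
\begin{equation}\label{eq:tailw}
\sum_{|\lambda|_\infty>N}|\theta_\lambda(u)|\le\|u\|_w\Big(\sum_{|\lambda|_\infty>N}w_\lambda\Big)^{1/2},
\end{equation}
the sequence of Fourier coefficients of $u_n$ is relatively compact in $\ell_1(\Lambda)$. Any limit point is a function $u$ of mean zero, and $\sigma_u=\sigma_{u_\ee}$ by the proof of (i). Hence $u=u_\ee$. \qed

\subsection{Two lemmas on Fourier series}

Let $\Phi_M(t)=\sum_{|j|<M}(1-|j|/M)e^{2\pi ijt}$ be the Fej\'er kernel. We shall detect the lack of periodicity with the test function
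\[
\chi_M(x)=\sin\big(2\pi(4M+1)x_1\big)\,\Phi_M(2x_1)=\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)\sin\big(2\pi(4M+1+2j)x_1\big).
\]
Its spectrum lies in $S_M$, and $\|\chi_M\|_1\le1$, $\|\chi_M\|_\infty\le M$, $\|\chi_M\|_2^2\le M$.

\begin{lem}\label{lem:fourier}
For $v\in C^2(\XX)$ and $M\ge1$, with $C$ depending only on $d$,
\begin{align}
\sum_{|\lambda|_\infty>M}|\theta_\lambda(v)|^2&\le\frac{C}{M}\|\nabla v\|_\infty^2,\label{eq:tail}\\
\Big|\int\chi_Mv\,d\mu\Big|&\ge\frac1{12\pi}\Big|\int\partial_1v\,d\mu\Big|-\frac{\|\partial_1^2v\|_\infty}M.\label{eq:jump}
\end{align}
\end{lem}

\begin{proof}
Integrate by parts in $x_i$. Then $2\pi i\lambda_i\theta_\lambda(v)$ equals $\theta_\lambda(\partial_iv)$ minus the Fourier coefficient of $v|_{x_i=1}-v|_{x_i=0}$ at $(\lambda_j)_{j\ne i}$. Divide by $\lambda_i$, sum the squares over $|\lambda_i|>M$ and use Parseval's identity. Summing over $i$ gives \eqref{eq:tail}.

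Let $b(t)$ be the mean of $v$ on $\{x_1=t\}$, so that $b(1)-b(0)=\int\partial_1v\,d\mu$. For $k\ge1$,
\[
\int_0^1b(t)\sin(2\pi kt)\,dt=-\frac{b(1)-b(0)}{2\pi k}-\frac1{(2\pi k)^2}\int_0^1b''(t)\sin(2\pi kt)\,dt .
\]
The coefficients $1-|j|/M$ are positive with sum $M$, and the frequencies $4M+1+2j$ lie between $2M$ and $6M$. This gives \eqref{eq:jump}.
\end{proof}

\begin{lem}\label{lem:log}
There is a universal constant $C_1$ such that $|\int\chi_M\log\rho\,d\mu|\le C_1$ for every $M\ge1$ and every trigonometric polynomial $\rho=1+f\ge0$ such that $f$ has spectrum in $S_M$. Moreover, $|f|\le1$.
\end{lem}

\begin{proof}
We regard $\rho$ and $\chi_M$ as functions of one variable. The frequencies of $f$ are odd, so $f(t+1/2)=-f(t)$. Hence $|f|\le1$ and $0\le\rho\le2$. Let $\mathcal G$ be the set of entire functions $g$ such that
\[
g\ge0\text{ on }\R,\qquad|g(z)|\le2e^{12\pi|\mathrm{Im}\,z|},\qquad\int_\R g(t)\Big(\frac{\sin\pi t}{\pi t}\Big)^2dt=1 .
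\]
For every real $t_0$, the function $g(z)=\rho(t_0+z/M)$ lies in $\mathcal G$. Indeed, the growth bound follows from the maximum principle, since $\rho$ has degree less than $6M$. The integral equals one because the nonzero frequencies of $g$ exceed $2$ in modulus, while the kernel has Fourier transform $(1-|\xi|)^+$.

By Montel's theorem and dominated convergence, $\mathcal G$ is compact for locally uniform convergence, and it does not contain $0$. We claim that
\[
C_2:=\sup_{g\in\mathcal G}\int_0^1\log(2/g(t))\,dt<\infty .
\]
It suffices to bound the integral along any convergent sequence $g_j\to g$ in $\mathcal G$. Choose $r>1$ such that $g$ has no zero on the circle $|z|=r$, and let $N$ be its number of zeros inside. By Hurwitz's theorem, for large $j$ we have $g_j=P_jq_j$, where $P_j$ is a monic polynomial of degree $N$ with roots in the disc, and $q_j$ has no zero in the closed disc. By the minimum principle, $|q_j|\ge(2r)^{-N}\min_{|z|=r}|g_j|$ in the disc, which is bounded away from zero. Since $\int_0^1\log|t-\zeta|\,dt\ge-1-\log2$ for every complex $\zeta$, the claim follows.

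Hence $\int_E\log(2/\rho)\le C_2/M$ for every interval $E$ of length $1/M$. Split $[0,1]$ into $M$ such intervals. The bound $\Phi_M(t)\le\min\big(M,(4M\,\mathrm{dist}(t,\ZZ)^2)^{-1}\big)$ gives $\sum_E\sup_E|\chi_M|\le C_3M$, with $C_3$ universal. Since $\chi_M$ has mean zero and $\log(2/\rho)\ge0$,
\[
\Big|\int\chi_M\log\rho\,d\mu\Big|\le\int|\chi_M|\log(2/\rho)\,d\mu\le C_2C_3 .\qedhere
\]
\end{proof}

\subsection{Proofs of Proposition \ref{prop:nomin} and Theorem \ref{thm:div}}

Set $C_0=12\pi C_1$, and suppose that $u$ minimizes $H_\ee$ on $\UU_M$. Let $z$ be a real trigonometric polynomial with spectrum in $\Lambda\setminus S_M$. Then $u+tz\in\UU_M$ for all $t$, and the derivative of $H_\ee(u+tz)$ at $t=0$ is $\int z\rho_u\,d\mu$, by dominated convergence. This derivative vanishes. So $\rho_u=1+f$ almost everywhere, where $f$ has spectrum in $S_M$, and Lemma \ref{lem:log} applies.

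Let $\widetilde u=u-\ee\log\rho_u$. Since $\int\chi_Mu\,d\mu=0$,
\begin{equation}\label{eq:contr}
\Big|\int\chi_M\widetilde u\,d\mu\Big|=\ee\Big|\int\chi_M\log\rho_u\,d\mu\Big|\le C_1\ee .
\end{equation}
By Proposition \ref{prop:compact}(a), the derivatives of $\widetilde u$ are bounded independently of $M$. By \eqref{eq:Qtilde}, by the bound $\|f\|_2\le1$, and by \eqref{eq:tail} applied to $\widetilde Q_1$,
\[
\int\partial_1\widetilde u\,d\mu=J_1+\int f\,\widetilde Q_1\,d\mu=J_1+O(M^{-1/2}).
\]
Then \eqref{eq:jump} and \eqref{eq:contr} give $|J_1|\le C_0\ee+O(M^{-1/2})$, which is false for large $M$. This proves Proposition \ref{prop:nomin}.

We turn to Theorem \ref{thm:div}. After permuting the coordinates, we may assume $|J_1|>C_0\ee$. Write $u_n^w$ for the iterates with weights $w$. Let $\mathcal D$ be the set of $w\in\WW$ whose zero set is exactly $S_M$, for some $M$ to which Proposition \ref{prop:nomin} applies. It is dense in $\WW$, because the mass of a summable sequence on $S_M$ tends to zero.

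Let $w\in\mathcal D$. By Lemma \ref{lem:sgd} and Proposition \ref{prop:mom}(b), $(u_n^w)$ is almost surely a minimizing sequence for $H_\ee$ on $\UU_M$. Suppose that such a sequence is bounded in $L^p(\mu)$, with $1<p<\infty$. A subsequence then converges weakly to some $u$, which has mean zero and no spectrum in $S_M$. By Mazur's lemma and convexity, $u$ is also the almost everywhere limit of a minimizing sequence. Fatou's lemma and \eqref{eq:osc} give $u\in\UU_M$ and $H_\ee(u)\le\inf_{\UU_M}H_\ee$, a contradiction. Hence $\sup_n\|u_n^w\|_p=\infty$ almost surely, for every $p>1$.

For $j\ge1$, consider
\[
\mathcal O_j=\Big\{w\in\WW:\PP\Big(\sup_n\|u_n^w\|_{1+1/j}>j\Big)>1-\frac1j\Big\}.
\]
This set contains $\mathcal D$. For fixed data, $w\mapsto u_n^w$ is continuous from $\WW$ to $C(\XX)$, by induction on $n$. So the indicator of the event above is lower semicontinuous in $w$, and $\mathcal O_j$ is open by Fatou's lemma. The sets $\{w:w_\lambda>0\}$ are open and dense as well. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. Its elements are admissible, and they satisfy $\sup_n\|u^w_n\|_p=\infty$ almost surely for every $p>1$. Since $u_\ee$ and each $u_n^w$ are bounded functions, the theorem follows. \qed

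\subsection{Proof of Theorem \ref{thm:rate}}

Put $\beta=1/(2s)\in(0,1)$. Let $D_N$ be the product of $d$ de la Vall\'ee Poussin kernels $2\Phi_{2N}-\Phi_N$. Its Fourier coefficients lie in $[0,1]$, equal $1$ for $|\lambda|_\infty\le N$, and vanish for $|\lambda|_\infty\ge2N$. Also $\|D_N\|_1\le3^d$ and $\|D_N\|_\infty\le(3N)^d$. Convolutions are taken on the torus.

\emph{Step 1: comparison points.} The functions $D_N*u_\ee$ are uniformly bounded. By \eqref{eq:coerc} and \eqref{eq:tail},
\[
\Delta(D_N*u_\ee)\le C\|D_N*u_\ee-u_\ee\|_2^2\le C/N .
\]
Summing \eqref{eq:tail} over dyadic shells gives $\|D_N*u_\ee\|_w^2\le CN^{2s-1}$. With $N=\lceil2^{j\beta}\rceil$, we obtain $z_j\in\Hw$ such that
\begin{equation}\label{eq:zj}
\Delta(z_j)\le C2^{-j\beta},\qquad\|z_j\|_w^2\le Cb_j,\qquad\text{where } b_j=2^{j(1-\beta)}.
\end{equation}

\emph{Step 2: growth of the iterates.} Sum \eqref{eq:dist} with $z=z_j$, and use $H_\ee(u_k)-H_\ee(z_j)\ge-\Delta(z_j)$. For all $n$ with $t_n\le2^j$,
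\[
\|u_n-z_j\|_w^2\le Cb_j-2\mathcal M_n,\qquad \mathcal M_n=\sum_{k<n}\gamma_k\langle\xi_k,u_k-z_j\rangle_w .
\]
Since $(\mathcal M_n)$ is a martingale, $\EE\|u_n-z_j\|_w^2\le Cb_j$ in this range, and then $\EE[\mathcal M_n^2]\le Cb_j$. By Doob's inequality, the probability that $|\mathcal M_n|>b_j$ for some $n$ in this range is at most $C/b_j$, which is summable in $j$. So almost surely, for all large $j$ and all large $n$,
\begin{equation}\label{eq:growth}
\max_{k:\,t_k\le2^j}\|u_k-z_j\|_w^2\le Cb_j,\qquad\|u_n\|_w^2\le Ct_n^{1-\beta}.
\end{equation}

\emph{Step 3: the last iterate.} We follow the method of \cite{ZG,LZ}. Fix a large $n$. Let $j$ be such that $2^{j-1}<t_n\le2^j$, and let $m$ be the largest integer with $t_m\le t_n/2$. For $m\le k\le n$, put $r_k=\gamma_k+\dots+\gamma_n$, so that $r_m\ge t_n/2$. Starting from $\zeta_m=z_j$, define
\[
e_k=\frac{u_k-\zeta_k}{r_k},\qquad\zeta_{k+1}=\zeta_k+\gamma_ke_k,\qquad V_k=H_\ee(\zeta_k)+\frac{\|u_k-\zeta_k\|_w^2}{2r_k}.
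\]
Let $m\le k<n$. The vector $e_k$ is $\FF_k$-measurable, and convexity gives
\[
H_\ee(\zeta_{k+1})-H_\ee(\zeta_k)\le\frac{\gamma_k}{r_k}\big(H_\ee(u_k)-H_\ee(\zeta_k)\big)\le\gamma_k\langle\nabla H_\ee(u_k),e_k\rangle_w .
\]
Since $u_{k+1}-\zeta_{k+1}=r_{k+1}e_k-\gamma_kg_k$, it follows that
\[
V_{k+1}-V_k\le X_k+\frac{G^2\gamma_k^2}{2r_{k+1}},\qquad X_k=-\gamma_k\langle\xi_k,e_k\rangle_w-\frac{\gamma_k}2\|e_k\|_w^2 .
\]
As $|\langle g_k,e_k\rangle_w|\le G\|e_k\|_w$ and $\gamma_k\le\gamma_m$, Hoeffding's lemma gives $\EE[\exp(X_k/(G^2\gamma_m))|\FF_k]\le1$. Hence $\sum_{k=m}^{n-1}X_k\le2G^2\gamma_m\log n$ with probability at least $1-n^{-2}$. Using $\gamma_k\le2\gamma_{k+1}$, we also have
\[
\sum_{k=m}^{n-1}\frac{\gamma_k^2}{r_{k+1}}\le2\gamma_m\sum_{k=m+1}^n\frac{\gamma_k}{r_k}\le2\gamma_m\Big(1+\log\frac{r_m}{\gamma_n}\Big)\le C\gamma_m\log n .
\]
Finally, $H_\ee(u_n)\le H_\ee(\zeta_n)+G\|u_n-\zeta_n\|_w\le V_n+G^2\gamma_n/2$. By the Borel-Cantelli lemma, almost surely for large $n$,
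\[
\Delta(u_n)\le\Delta(z_j)+\frac{\|u_m-z_j\|_w^2}{t_n}+C\gamma_m\log n .
\]
The integer $m$ is of order $n$ if $\alpha<1$, and of order $\sqrt n$ if $\alpha=1$. In both cases $t_n\gamma_m\log n\to0$. So \eqref{eq:upper} follows from \eqref{eq:zj} and \eqref{eq:growth}.

\emph{Step 4: the lower bound.} Let $\tau_n=(u_n-u_\ee)/\ee$. We have $\min(t^2,|t|)\le3\varphi(t)$, and $\Delta(u_n)\to0$. So \eqref{eq:coerc} gives, almost surely for large $n$,
\begin{equation}\label{eq:huber}
\int\min(\tau_n^2,|\tau_n|)\,d\mu\le C\Delta(u_n).
\end{equation}
Suppose that $J_1\ne0$, say, and take $M=\lceil At_n^\beta\rceil$, where $A$ is a large constant. By \eqref{eq:growth},
\[
\Big|\int\chi_Mu_n\,d\mu\Big|\le C\|u_n\|_wM^{-s}\|\chi_M\|_2\le CA^{1/2-s}.
\]
By \eqref{eq:jump} and Proposition \ref{prop:A1}, $|\int\chi_Mu_\ee\,d\mu|\ge|J_1|/(12\pi)-o(1)$. Since $s>1/2$, we can fix $A$ so that $|\int\chi_M\tau_n\,d\mu|$ stays bounded away from zero for large $n$. Splitting this integral according to whether $|\tau_n|\le1$, we deduce from \eqref{eq:huber} that
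\[
\Big|\int\chi_M\tau_n\,d\mu\Big|\le\sqrt{CM\Delta(u_n)}+CM\Delta(u_n).
\]
Hence $M\Delta(u_n)$ is bounded away from zero, which is \eqref{eq:lower}.

\emph{Step 5: convergence in $L^2(\mu)$.} Let $q=t_n^\beta$ and $R=\|u_\ee\|_\infty+\ee$. By \eqref{eq:huber} and Step 3, $\int(|u_n|-R)^+d\mu\le C/q$. By \eqref{eq:growth}, $\|u_n\|_w\le Cq^{s-1/2}$. Write $u_n=D_N*u_n+(u_n-D_N*u_n)$ and apply \eqref{eq:tailw} to the second term. We get
\[
\|u_n\|_\infty\le3^dR+CN^dq^{-1}+CN^{d/2-s}q^{s-1/2}.
\]
The choice $N=\lceil q^{(2s+1)/(2s+d)}\rceil$ gives $\|u_n\|_\infty\le Cq^{2s(d-1)/(2s+d)}$. Using \eqref{eq:huber} again,
\[
\|\tau_n\|_2^2\le\max(1,\|\tau_n\|_\infty)\int\min(\tau_n^2,|\tau_n|)\,d\mu\le Cq^{\frac{2s(d-1)}{2s+d}-1}.
\]
The exponent is negative for $d\le2$. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Let $\mathcal Y$ be the support of $\nu$, and let $\kappa=\max_{y\in\mathcal Y}e^{\omega(y)/\ee}$. The iterates \eqref{eq:algo1} are smooth and have mean zero. For fixed $n$ and $k$, the norm $\|u_n\|_{C^k}$ is bounded by a deterministic constant. Write $F_n=F_{u_n,Y_{n+1}}$ and $\rho_n=\rho_{u_n}=\EE[F_n|\FF_n]$. By \eqref{eq:osc}, $\kappa^{-2}\rho_n\le F_n\le\kappa^2\rho_n$.

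\emph{Step 1: the iterates are bounded above.} Let $a_n=\gamma_n/\ee$, and take $n$ large enough that $a_n\le1/2$. From $\log t\le t-1$,
\[
h_\ee(u_{n+1},y)-h_\ee(u_n,y)\le\ee\int F_{u_n,y}\big(e^{a_n(1-F_n)}-1\big)d\mu .
\]
Integrating in $y$, and adding a term of integral zero,
\[
H_\ee(u_{n+1})-H_\ee(u_n)\le\ee\int\Big(\rho_n\big(e^{a_n(1-F_n)}-1\big)+a_n(\rho_n-1)\Big)d\mu .
\]
Where $\rho_n>3\kappa^2$, we have $F_n>3$, so $e^{a_n(1-F_n)}-1\le-a_n$ and the integrand is negative. Where $\rho_n\le3\kappa^2$, we have $F_n\le3\kappa^4$, and the conditional expectation of the integrand is at most $-a_n(\rho_n-1)^2+Ca_n^2$. Thus $\EE[H_\ee(u_{n+1})|\FF_n]\le H_\ee(u_n)+C\gamma_n^2$. By the Robbins-Siegmund theorem and \eqref{eq:osc}, $\sup_n\LL(u_n)<\infty$ almost surely.

If $u_n(x)\ge\LL(u_n)+\ee\log\kappa$, then $F_n(x)\ge1$ and $u_{n+1}(x)\le u_n(x)$. In every case, $u_{n+1}(x)\le u_n(x)+\gamma$. Therefore
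\[
\max u_{n+1}\le\max\big(\max u_n,\ \LL(u_n)+\ee\log\kappa+\gamma\big),
\]
and $\sup_n\max u_n<\infty$ almost surely. Define the stopping times $N_R=\inf\{n:\max u_n>R\}$. The events $\{N_R=\infty\}$ increase to an event of probability one as $R\to\infty$. We now fix $R$, and we let the constants depend on it.

\emph{Step 2: all derivatives are bounded.} For $n<N_R$ we have $F_n\le\kappa e^{R/\ee}$, because $\LL(u_n)\ge0$. So there is a deterministic $n_R$ such that $a_nF_n\le1$ for $n_R\le n<N_R$. For a multi-index $\mathbf b\ne0$, the chain rule gives $\ee\,\partial^{\mathbf b}F_n=F_n(\partial^{\mathbf b}u_n-P_{\mathbf b,n})$. Here $P_{\mathbf b,n}$ is a fixed polynomial in $x$, in $Y_{n+1}$, and in the derivatives of $u_n$ of orders $1$ to $|\mathbf b|-1$. Hence
\[
\partial^{\mathbf b}u_{n+1}=(1-a_nF_n)\,\partial^{\mathbf b}u_n+a_nF_n\,P_{\mathbf b,n},
\]
which is a convex combination for $n_R\le n<N_R$. By induction on $|\mathbf b|$, and since $u_n$ has mean zero, there are deterministic constants $C_k'$ such that
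\begin{equation}\label{eq:Ck}
\|u_n\|_{C^k}\le C_k'\qquad\text{for all }n<N_R\text{ and all }k .
\end{equation}

\emph{Step 3: convergence.} If $\tau$ has mean zero, its variance under $F\mu$ is at least $(\min F)\|\tau\|_2^2$. By \eqref{eq:osc}, on each ball of $L^\infty(\mu)$ there is thus a constant $m>0$ such that
\begin{equation}\label{eq:mono}
\int(F_{u,y}-F_{u',y})(u-u')\,d\mu\ge m\|u-u'\|_2^2
\end{equation}
for all $y\in\mathcal Y$ and all $u,u'$ of mean zero in the ball. Put $\tau_n=u_n-u_\ee$ and $U_n=\|\tau_n\|_2^2\one_{\{n<N_R\}}$. By \eqref{eq:Ck} and \eqref{eq:mono},
\[
\EE[U_{n+1}|\FF_n]\le(1-2m\gamma_n)U_n+C\gamma_n^2 .
\]
So almost surely $(U_n)$ converges and $\sum\gamma_nU_n<\infty$, which forces $U_n\to0$. If $\alpha<1$, the same recursion gives $\EE[U_n]=O(\gamma_n)$ by Chung's lemma \cite{Chung}.

Let $\Sob^k$ be the $L^2$ Sobolev space of order $k$ on the cube, with norm $\|\cdot\|_{(k)}$. By Sobolev embedding, it suffices to prove the theorem in $\Sob^k$ for every integer $k>d/2$. We use the interpolation inequality \cite[Chapter 5]{AF}
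\begin{equation}\label{eq:interp}
\|\tau\|_{(k)}\le C\|\tau\|_2^{1-k/k'}\|\tau\|_{(k')}^{k/k'},\qquad k'>k .
\end{equation}
Together with \eqref{eq:Ck}, it proves (i). Assume from now on that $\alpha<1$, and fix $b$ with $\max(1/2,2\alpha-1)<b<\alpha$. Taking $k'$ large and using Jensen's inequality, we obtain
\begin{equation}\label{eq:mom}
\EE\big[\|\tau_n\|_{(k)}^2\one_{\{n<N_R\}}\big]\le C(n+1)^{-b}.
\end{equation}

\emph{Step 4: averaging.} The space $\Sob^k$ is a Banach algebra. So $u\mapsto F_{u,y}$ is smooth on $\Sob^k$, and its first two derivatives are bounded on bounded sets, uniformly in $y\in\mathcal Y$. Its derivative at $u_\ee$ is
\[
\cA_y\tau=\frac1\ee\,p_y\Big(\tau-\int\tau p_y\,d\mu\Big),\qquad\text{with}\qquad\EE[\cA_Y]=\cA .
\]
On functions of mean zero, $\cA$ is symmetric and $\int\tau\,\cA\tau\,d\mu\ge(a/\ee)\|\tau\|_2^2$, with $a$ as in \eqref{eq:coerc}. So it is invertible in $L^2(\mu)$. Since $\cA^{-1}=\ee I+T\cA^{-1}$ and $T$ is bounded from $L^2(\mu)$ to $\Sob^k$, the inverse is also bounded on the functions of mean zero in $\Sob^k$.

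Following \cite{PJ}, we write \eqref{eq:algo1} as
\begin{equation}\label{eq:PJ}
\cA\tau_j=\frac{\tau_j-\tau_{j+1}}{\gamma_j}-(p_{Y_{j+1}}-1)-\eta_j-\delta_j,
\end{equation}
where $\eta_j=F_j-p_{Y_{j+1}}-(\rho_j-1)$ and $\delta_j=\rho_j-1-\cA\tau_j$. We have $\EE[\eta_j|\FF_j]=0$. For $j<N_R$, we also have $\|\eta_j\|_{(k)}\le C\|\tau_j\|_{(k)}$ and $\|\delta_j\|_{(k)}\le C\|\tau_j\|_{(k)}^2$. By \eqref{eq:mom},
\[
\EE\Big\|\sum_{j<n}\eta_j\one_{\{j<N_R\}}\Big\|_{(k)}^2\le Cn^{1-b},\qquad
\EE\sum_{j<n}\|\delta_j\|_{(k)}\one_{\{j<N_R\}}\le Cn^{1-b}.
\]
Summation by parts gives
\[
\sum_{j<n}\frac{\tau_j-\tau_{j+1}}{\gamma_j}=\frac{\tau_0}{\gamma_0}-\frac{\tau_n}{\gamma_{n-1}}+\sum_{j=1}^{n-1}\Big(\frac1{\gamma_j}-\frac1{\gamma_{j-1}}\Big)\tau_j ,
\]
and the norm of this sum, restricted to $\{N_R=\infty\}$, has expectation $O(n^{\alpha-b/2})$. By the choice of $b$, the three sums are $o_\PP(\sqrt n)$ on $\{N_R=\infty\}$. Summing \eqref{eq:PJ} and letting $R\to\infty$, we find that in $\Sob^k$,
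\begin{equation}\label{eq:lin}
\overline u_n-u_\ee=-\cA^{-1}\Xi_n+o_\PP(n^{-1/2}),\qquad\Xi_n=\frac1n\sum_{j=1}^n(p_{Y_j}-1).
\end{equation}
The terms of $\Xi_n$ are independent, identically distributed, centered and bounded in $\Sob^k$, with covariance $T(x,x')-1$. The central limit theorem in Hilbert spaces gives (ii).

\emph{Step 5: the empirical potential.} Let $\tau=u_n^{\rm emp}-u_\ee$. By Proposition \ref{prop:compact}(a), applied to the empirical measure, $\tau$ is bounded in every $\Sob^{k'}$ by a constant that does not depend on $n$. By definition, $n^{-1}\sum_{j\le n}F_{u_n^{\rm emp},Y_j}=1$. Averaging \eqref{eq:mono} over $y=Y_1,\dots,Y_n$ gives $m\|\tau\|_2^2\le-\int\Xi_n\tau\,d\mu$. So $\|\tau\|_2=O_\PP(n^{-1/2})$, and $\|\tau\|_{(k)}=O_\PP(n^{-1/3})$ by \eqref{eq:interp}. Taylor's formula in $\Sob^k$ gives
\[
0=\Xi_n+\cA_n\tau+O(\|\tau\|_{(k)}^2),\qquad\cA_n=\frac1n\sum_{j=1}^n\cA_{Y_j}.
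\]
The operator $\ee(\cA_n-\cA)$ is the multiplication by $\Xi_n$, minus an average of independent centered operators that are bounded in Hilbert-Schmidt norm. Its norm on $\Sob^k$ is therefore $O_\PP(n^{-1/2})$. Hence $\tau=-\cA^{-1}\Xi_n+O_\PP(n^{-2/3})$. Comparing with \eqref{eq:lin} proves (iii). \qed

\end{document}
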